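# A short proof that every Nöbeling space $N^n_m$ has an $m$-dimensional compactification in $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engelking asked whether the Nöbeling space $N^n_m$ has an $m$-dimensional compactification that embeds in $\mathbb R^n$. Nagórko proved this for $m=n-2$. We give a short elementary proof that works for all $m<n$ at once. It uses dyadic cubes, two explicit maps and Baire's theorem.

## 1. Introduction

For $0\le m<n$, the Nöbeling space $N^n_m$ is the set of points of $\mathbb R^n$ with at most $m$ rational coordinates. It is classical that $\dim N^n_m=m$ [3, 4]. Engelking [3] asked whether $N^n_m$ has an $m$-dimensional compactification that embeds in $\mathbb R^n$.

**Known results.** The answer is yes for $n\ge 2m+1$, by the classical embedding theorem [4, Chapter V], and for $m=n-1$, by a theorem of Sierpiński (see [3]). Nagórko [7] settled the case $m=n-2$. I know of no other proof of his theorem, and of no solution in the remaining cases, the first of which is $N^6_3$. Štan'ko [9] proved that every *compact* $m$-dimensional subset of $\mathbb R^n$ embeds in the Menger compactum $M^n_m$.

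**Theorem 1.** *Let $0\le m<n$ and let $X\subset N^n_m$ be bounded. The inclusion $X\to\mathbb R^n$ is a uniform limit of embeddings $f$ such that $\overline{f(X)}$ is a compact subset of $N^n_m$.*

**Corollary.** *For all $0\le m<n$, the space $N^n_m$ has an $m$-dimensional compactification contained in $\mathbb R^n$.*

*Proof.* Applying $t\mapsto t/(1+|t|)$ to each coordinate maps $N^n_m$ homeomorphically onto $X=N^n_m\cap(-1,1)^n$. For $f$ as in Theorem 1, the compact set $\overline{f(X)}$ lies between the $m$-dimensional spaces $f(X)$ and $N^n_m$. ∎

The case $m=n-2$ is Nagórko's theorem.

**What is new.** The proof in [7] moves the space off the rational lines one at a time. It uses a tameness lemma to find arcs in the complement of the current image. It unknots these arcs, which requires $n\ge4$, and then pushes the image away from the line. An infinite game controls the limit.

We keep two ideas from [7]: the push, and the use of uniformly continuous inverses. The tameness lemma and the unknotting are replaced by one straight-line formula, (2) below. It is applied in the *domain* of the current embedding, where the rational structure is intact, so we need to know nothing about the complement of the image. The game is replaced by Baire's theorem. There is no distinction of cases by dimension or codimension, and so Engelking's question is answered in full.

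The other ingredients are classical: Hurewicz's category method (see [4]), Whitney's cubes [10], and sliding towards a dual skeleton, as in [8, 2].

Section 2 is the whole proof of Theorem 1. Sections 3 and 4 are supplements that recover the two other assertions of [7]: the embedding into the Menger compactum, and the version for general tame sets.

## 2. Proof of Theorem 1

Throughout, $\pi$ denotes a projection $\mathbb R^n\to\mathbb R^{m+1}$ onto some $m+1$ of the coordinates. The complement of $N^n_m$ is the union of the countably many *rational flats* $\pi^{-1}(q)$, $q\in\mathbb Q^{m+1}$.

Let $X\subset\mathbb R^n$ be bounded and nonempty. Call $f\colon U\to\mathbb R^n$ *admissible* if $U$ is a bounded open set containing $X$, and $f$ is bounded, locally Lipschitz and injective, with uniformly continuous inverse. Consider the following property of $X$.

> **(∗)** For every admissible $f$, every $\pi$, every $q\in\mathbb R^{m+1}$ and every $\varepsilon>0$, there is an admissible $f_1$ such that $|f_1-f|\le\varepsilon$ on $X$ and $\pi f_1$ omits some value $c$ with $|c-q|\le\varepsilon$.

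Theorem 1 follows from the next two lemmas.

**Lemma 1.** *If $X$ has property (∗), then the conclusion of Theorem 1 holds for $X$.*

*Proof.* Let $\mathcal F$ be the closure of $\{f|_X: f\text{ admissible}\}$ in the Banach space of bounded continuous maps $X\to\mathbb R^n$. It is complete and contains the inclusion. For each integer $k\ge1$ and each rational flat $L$, consider the open sets

$$\mathcal E_k=\Big\{f\in\mathcal F:\inf_{|x-x'|\ge1/k}|f(x)-f(x')|>0\Big\},\qquad \mathcal D_L=\{f\in\mathcal F:\operatorname{dist}(f(X),L)>0\}.$$

Each $\mathcal E_k$ contains the restrictions of all admissible maps, so it is dense.

To see that $\mathcal D_L$ is dense, write $L=\pi^{-1}(q)$. Given an admissible $f$ and $\varepsilon>0$, take $f_1$ and $c$ from (∗). Write points of $\mathbb R^n$ as $y=(y',y'')$ with $y'=\pi(y)$, and for $y'\ne c$ put

$$\psi(y',y'')=\Big(y'+2\varepsilon\,\frac{y'-c}{|y'-c|},\ y''\Big).\tag{1}$$

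This map is locally Lipschitz. It does not decrease distances, because $\langle a-b,\ a/|a|-b/|b|\rangle\ge0$ for nonzero vectors $a,b$. Hence $\psi f_1$ is admissible. It is within $3\varepsilon$ of $f$ on $X$, and its image is at distance at least $\varepsilon$ from $L$.

By Baire's theorem, the maps that lie in every $\mathcal E_k$ and every $\mathcal D_L$ are dense in $\mathcal F$. Such a map is an embedding, and the closure of its image is compact and misses every rational flat. ∎

**Lemma 2.** *Every bounded nonempty $X\subset N^n_m$ has property (∗).*

*Proof.* Let $f\colon U\to\mathbb R^n$, $\pi$, $q$ and $\varepsilon$ be given. We shall slide $X$ towards an $m$-dimensional polyhedron in $U$ on which $\pi f$ omits a value near $q$.

**Step 1: a triangulation of $U$.** A *cell of level $k$* is the relative interior of a face, of any dimension $0,\dots,n$, of a dyadic cube of side $2^{-k}$. The cells of each level partition $\mathbb R^n$, and each level refines the previous one.

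Let $O_k$ be the interior of the union of those closed dyadic cubes $Q\subset U$ of side $2^{-k}$ for which $\operatorname{diam}Q<1$ and $\operatorname{diam}f(Q)<\varepsilon$. Then $\emptyset=O_0\subset O_1\subset\cdots$ and $\bigcup_k O_k=U$. Each $O_k\setminus O_{k-1}$ is a finite union of cells of level $k$; call these cells *chosen*. They form a locally finite partition of $U$.

The relative boundary of a chosen cell of level $k$ lies in $U\setminus O_{k-1}$, where all chosen cells have level at least $k$. It is therefore a finite union of chosen cells of lower dimension. So we can triangulate $U$ by coning the boundary of each chosen cell from its centre, in order of increasing dimension. This triangulation is locally finite, and for each $\eta>0$ only finitely many simplices have diameter greater than $\eta$.

The vertices of a simplex are centres of cells of distinct dimensions, and the simplex lies in the closure of the cell of largest dimension. Call a vertex *high* if its cell has dimension at least $n-m$. Then:

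* a simplex has at most $m+1$ high vertices;
* a simplex with no high vertex misses $X$, since all its points have at least $m+1$ dyadic coordinates.

**Step 2: the value $c$.** Let $P$ be the union of the simplices all of whose vertices are high. These are countably many simplices of dimension at most $m$, and $\pi f$ is Lipschitz on each. So $\pi f(P)$ has measure zero in $\mathbb R^{m+1}$. Choose $c\notin\pi f(P)$ with $|c-q|\le\varepsilon$.

The set $Z=(\pi f)^{-1}(c)$ is closed in $U$ and misses $P$. Hence

$$\tau(b)=\min\{\tfrac12,\operatorname{dist}(b,Z)\}$$

is a positive Lipschitz function on $P$. (If $Z$ is empty, $\tau=\frac12$.)

**Step 3: the slide.** Write $x\in U$ in barycentric coordinates as $x=\sum_v t_v(x)\,v$, and put

$$w(x)=\sum_{v\text{ high}}t_v(x),\qquad V=\{x\in U:w(x)>0\}.$$

The set $V$ is open, and it contains $X$ by Step 1. Define locally Lipschitz maps $r\colon V\to P$ and $g\colon V\to U$ by

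$$r(x)=\frac1{w(x)}\sum_{v\text{ high}}t_v(x)\,v,\qquad g(x)=r(x)+\tau(r(x))\,\big(x-r(x)\big).\tag{2}$$

We claim that $f_1=fg$ satisfies (∗).

The points $x$, $r(x)$ and $g(x)$ lie in one simplex. Hence $|fg(x)-f(x)|<\varepsilon$, and $|x-r(x)|<1$. The latter gives $|g(x)-r(x)|<\operatorname{dist}(r(x),Z)$. So $g(x)\notin Z$, which means that $\pi fg$ omits $c$.

It remains to check that $g$ is injective with uniformly continuous inverse. Along the segment from $x$ to $r(x)$, the map $r$ is constant and $w$ is affine, with $w(r(x))=1$. Thus $rg=r$ and $wg\ge\frac12$. In particular, $g$ has the continuous left inverse

$$h(y)=r(y)+\frac{y-r(y)}{\tau(r(y))},\qquad y\in V.$$

Suppose that $g(x_i)\to z\in\mathbb R^n$. If $z\in U$, then $w(z)\ge\frac12$, so $z\in V$ and $x_i\to h(z)$. If $z\notin U$, then each simplex contains $g(x_i)$ for only finitely many $i$. In that case $|x_i-g(x_i)|\to0$ by Step 1, and $x_i\to z$. Therefore $g^{-1}$ extends continuously to the compact set $\overline{g(V)}$, and so it is uniformly continuous. ∎

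This completes the proof of Theorem 1 and its corollary.

## 3. Supplement: embedding in the Menger compactum

The Menger compactum $M^n_m$ consists of the points of $[0,1]^n$ whose coordinates have ternary expansions in which, at each place, at most $m$ of the $n$ digits equal $1$.

**Theorem 2.** *For all $0\le m<n$, the space $N^n_m$ embeds in $M^n_m$.*

*Proof.* By Theorem 1 and a rational rescaling, it suffices to embed a compact set $Y\subset N^n_m\cap[0,1]^n$. This step is known (compare [1, §3.5]); here is a direct argument.

We subdivide $[0,1]$ repeatedly. At step $k$, choose a rational number in the open middle third of each current interval, and let $F_k$ be the set of these numbers. By compactness there is $\eta_k>0$ such that no point of $Y$ has $m+1$ coordinates within $\eta_k$ of $F_k$. Cut each current interval into three nondegenerate intervals, so that the middle one lies in its middle third, contains the chosen rational, and is shorter than $\eta_k$.

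The intervals of step $k$ have length at most $(2/3)^k$. So there is an increasing homeomorphism $\theta$ of $[0,1]$ that carries them, for every $k$, onto the triadic intervals of length $3^{-k}$. If the $k$-th ternary digit of $\theta(t)$ is $1$, then $t$ is within $\eta_k$ of $F_k$. Hence $\theta\times\dots\times\theta$ embeds $Y$ in $M^n_m$. ∎

## 4. Supplement: tame sets of codimension two

Theorem 4.1 of [7] asserts the conclusion of Theorem 1 for every bounded "2-tame" set of codimension two; the argument there works with "1-tame" sets. Each of these conditions implies the path-connectedness hypothesis below, so the following theorem covers both readings.

**Theorem 3.** *Let $n\ge2$, and let $X\subset\mathbb R^n$ be bounded with $\dim X\le n-2$. Suppose that $O\setminus X$ is path connected for every open $O\subset\mathbb R^n$ homeomorphic to an open ball. Then the conclusion of Theorem 1 holds for $X$, with $m=n-2$.*

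Paths in the complement of such a set may be wild, so we do not try to unknot them. We approximate them one coordinate at a time, using shears in the manner of Klee [5].

*Proof.* For $n\le3$ this is classical. If $\dim X\le d$, every bounded continuous map $X\to\mathbb R^{2d+1}$ is a uniform limit of embeddings whose images have compact closure in $N^{2d+1}_d$ [4, Theorem V 3 and the proof of Theorem V 5]. For $n=3$ take $d=1$. For $n=2$ apply the case $d=0$ to each coordinate.

Let $n\ge4$ and $X\neq\emptyset$. By Lemma 1 it suffices to verify (∗), which we do with $c=q$. Let $f\colon U\to\mathbb R^n$ be admissible and let $\varepsilon>0$. We may assume that the line $L=\pi^{-1}(q)$ is parallel to the last axis.

The set $W=f(U)$ is open, by invariance of domain. For every open ball $B\subset W$, the set $B\setminus f(X)$ is path connected and dense in $B$. Take a compact segment $J\subset L$, with endpoints outside $W$, that contains every point of $L$ at distance at most $(n+2)\varepsilon$ from $W$.

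**A path missing $f(X)$.** Cut each component of $J\cap W$ into a two-sided infinite sequence of closed segments $S$. Make them so short that the open ball $B_S$ of radius $|S|$ about the midpoint of $S$ lies in $W$ and has diameter less than $\varepsilon$.

At each cut point $t$, choose $\alpha(t)\notin f(X)$ in both adjacent balls. Extend $\alpha$ over each $S$ by a path in $B_S\setminus f(X)$, and put $\alpha(t)=t$ on $J\setminus W$. We have $|\alpha(t)-t|\le2|S|<\varepsilon$ on $S$, and $\sum_S|S|<\infty$. So $\alpha\colon J\to\mathbb R^n\setminus f(X)$ is continuous.

**Polygonal approximations.** Let $\gamma_0$ be the inclusion of $J$, and let $\varphi_0$ be its last coordinate. For $k\ge1$, take $j\in\{1,\dots,n\}$ with $j\equiv k \pmod n$. Obtain $\gamma_k$ from $\gamma_{k-1}$ by replacing its $j$-th coordinate with a piecewise linear function $\varphi_k$ within $2^{-k}\varepsilon$ of $\alpha_j$. Then $\gamma_k\to\alpha$ uniformly, and the numbers $\delta_k=\max|\gamma_k-\gamma_{k-1}|$ have sum at most $(n+2)\varepsilon$.

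We take $\varphi_k$ linear on the edges of a fine subdivision of $J$ on which $\varphi_{k-1}$ is also linear, and we require the following.

* $\varphi_k$ is nonconstant on each edge.
* The plane path $(\varphi_{k-1},\varphi_k)$ has no two parallel edges. It then identifies only finitely many pairs of distinct points of $J$.
* If $k\ge2$, then $\varphi_k$ separates each pair identified by $(\varphi_{k-2},\varphi_{k-1})$.

These requirements exclude only finitely many hyperplanes in the space of vertex values, so they can be met. They make any three consecutive functions $\varphi_i$ jointly injective.

Since $n\ge4$, the coordinates left unchanged at step $k$ include either $\varphi_0$ or three consecutive $\varphi_i$. So these $n-1$ coordinates form an injective piecewise linear path, which is bi-Lipschitz.

**Shears.** Fix $k$ and the corresponding $j$. Write $\hat x$ for $x$ with its $j$-th coordinate deleted. By the previous paragraph, for large $\Lambda\ge1$ the function

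$$u(\gamma_{k-1}(t))=\big(\gamma_k(t)-\gamma_{k-1}(t)\big)_j$$

on $\gamma_{k-1}(J)$ is $1$-Lipschitz for the norm $\|x\|=\frac12|x_j|+\Lambda|\hat x|$. Put $u=0$ at all points whose Euclidean distance from $\gamma_{k-1}(J)$ is at least $2\delta_k$. The function is still $1$-Lipschitz, because $\|x\|\ge\frac12|x|$.

A real $1$-Lipschitz function on a subset of a metric space has a $1$-Lipschitz extension to the whole space [6]. Extend $u$ in this way, and truncate it to $[-\delta_k,\delta_k]$. Put $s_k(x)=x+u(x)e_j$. Along lines parallel to $e_j$, the difference quotients of $s_k$ lie in $[\frac12,\frac32]$. So $s_k$ is a bi-Lipschitz homeomorphism of $\mathbb R^n$, and $s_k\gamma_{k-1}=\gamma_k$.

**The limit.** The maps $p_k=s_k\cdots s_1$ converge uniformly to a uniformly continuous map $p$. It moves points by at most $(n+2)\varepsilon$, and $p|_J=\alpha$.

Each point outside $\alpha(J)$ has a neighbourhood on which $s_k$ is the identity for all large $k$. On that neighbourhood the sequence $p_k^{-1}=s_1^{-1}\cdots s_k^{-1}$ is eventually constant. Its limit is thus a locally Lipschitz map $g\colon\mathbb R^n\setminus\alpha(J)\to\mathbb R^n$ with $pg=\mathrm{id}$.

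It follows that $g$ is injective with uniformly continuous inverse, moves points by at most $(n+2)\varepsilon$, and takes no value in $J$. So $f_1=gf$, defined on $U\setminus f^{-1}(\alpha(J))\supset X$, is admissible and within $(n+2)\varepsilon$ of $f$. It misses $L$ by the choice of $J$. Since $\varepsilon$ was arbitrary, (∗) holds. ∎

We make no claim about the more general conjecture that every $m$-dimensional subset of $\mathbb R^n$ has an $m$-dimensional compactification in $\mathbb R^n$. Theorem 1 shows that this conjecture would follow from the conjecture, also recalled in [7], that every such set embeds in $N^n_m$.
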